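\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\const}{\mathrm{const}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title[A sharp bound on the order of Miura-type transformations]
{Lie algebras associated with Miura-type transformations
of lattice equations and a sharp bound on the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkeley and Igonin constructed Miura-type transformations (MTs) of lattice
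equations from Lie group actions associated with Darboux-Lax representations.
We prove a partial converse for arbitrary scalar lattice equations, with no
assumption of integrability. Every MT of sufficiently high order carries a chain
of finite-dimensional Lie algebras of the kind used in that construction, and
their structure constants are determined by the equation.

We deduce that the MTs to an equation $u_t=F(u_{-m},\dots,u_m)$, which is not an
ordinary differential equation, have order at most $3m$, unless the equation is
linear or belongs to an explicit family of Burgers type, up to a point
transformation. The bound is attained for every $m$ and holds also for MTs
depending explicitly on $n$ and $t$. The equations admitting MTs of unbounded order
are found exactly, in both the autonomous and the non-autonomous setting.

The examples treated are the Volterra, Narita-Itoh-Bogoyavlensky, and
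Adler-Postnikov lattices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{An overview of the results}

Lists of integrable lattice equations consist largely of modifications of a few
basic equations, to which they are related by Miura-type transformations (MTs),
see~\cite{yam,gyl}. To be sure that all modifications of an equation have been
found, one has to know how large the order of an MT can be. This paper gives an
answer for scalar equations
\begin{equation}
\label{eq}
u_t=F(u_{-a},\dots,u_b),\qquad u_j=u(n+j,t).
\end{equation}
Here $a$, $b$ are the smallest nonnegative integers for which the equation can be
written in this form. We set
$$
\ell=a+b,\qquad m=\max(a,b),
$$
and assume throughout that $\ell>0$.

An MT of \emph{order} $r$ to~\eqref{eq} is a substitution $u=f(v_0,\dots,v_r)$,
depending nontrivially on $v_0$ and $v_r$, which sends the solutions of some
lattice equation for $v$ to solutions of~\eqref{eq}. We allow $f$ and the equation
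for $v$ to contain $n$ and $t$ explicitly. If they do not, the MT is called
\emph{autonomous}.

Berkeley and Igonin~\cite{bi} associate with a Darboux-Lax representation (DLR)
a chain of groups $\HH_1\subset\HH_2\subset\cdots$. They obtain an autonomous MT of
order $r$ from a non-degenerate invariant of $\HH_{r-1}$ on an $r$-dimensional
homogeneous space~\cite[Theorem~1]{bi}, and they propose to compute $\HH_k$ for
larger $k$ in search of further MTs. Their theorem gives a sufficient condition.
It does not say whether such groups must be present, or how large $r$ can be.

We prove in Theorem~\ref{thlie} that every MT of order $r$ gives rise to Lie
algebras $\hh_k$ of dimension $k$, for $k\le r-\min(a,b)$, whose structure constants
can be computed from $F$. They obey the same recursion as the groups $\HH_k$
(Remark~\ref{remH}). The theorem also shows that $r\le\ell$ unless $F$ has a very
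special exponential form.

To state the main result, we need two families of equations. The first consists of
the \emph{linear} equations
\begin{equation}
\label{lin}
u_t=\sum_j c_ju_j+c.
\end{equation}
For the second, let $\cS$ be the shift operator, let $k\ge1$, and let $d(z)$ be a
nonconstant polynomial dividing $z^k-1$. An equation \emph{of Burgers type} is
\begin{equation}
\label{bur}
u_t=d(\cS)\Big(\sum_{j\in k\zz}c_j\exp\big(A_j(\cS)u\big)\Big)+c,
\qquad A_j(z)=\frac{z^j-1}{d(z)}.
\end{equation}
In both formulas the sums are finite and $c_j,c\in\CC$. Each $A_j$ is a Laurent
polynomial. Multiplying $d$ by a power of $z$ does not change~\eqref{bur}.

\begin{example}
For $d=z-1$ and $U=\exp u$, the family~\eqref{bur} contains the discrete Burgers
equation $U_t=U(U_1-U)$ and its hierarchy~\cite{lrb}. For $d=z+1$ it contains
$U_t=UU_2/U_1+U_1$; compare the linearizable equations in~\cite[List~2]{gyl}.
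\end{example}

The main result is as follows (Theorems~\ref{thmain} and~\ref{thaut}).
\begin{itemize}
\item If~\eqref{eq} is not point equivalent to~\eqref{lin} or~\eqref{bur}, then every
MT to~\eqref{eq} has order
\begin{equation}
\label{bound}
r\le a+b+\max(a,b)\le 3m.
\end{equation}
\item Equations~\eqref{lin} and~\eqref{bur} admit MTs of all sufficiently large orders.
\item For autonomous MTs the same two statements hold, with $c=0$ in~\eqref{bur}.
\end{itemize}

Section~\ref{secvol} shows that the value $3m$ is attained for every $m$.
By~\eqref{bound}, for a scalar equation outside the two families, invariants of the
groups $\HH_k$ with $k\ge3m$ never give an MT by~\cite[Theorem~1]{bi}, whatever DLR
and homogeneous space are chosen.

\begin{remark}
The closest earlier result known to us is due to Garifullin and
Yamilov~\cite[Theorem~1]{gy}. They proved the sharp bound $r\le5$ for autonomous MTs
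to one particular equation, $u_t=u(u_2+u_1-u_{-1}-u_{-2})$. Their proof differentiates
the determining equation with respect to the outermost variables and ends with the
mixed derivative $\pd^2f/\pd v_0\pd v_r$. That derivative is, up to a factor, the first
of the functions $C^n_{kj}$ used below. We know of no earlier bound for the general
equation~\eqref{eq}.
\end{remark}

\begin{remark}
The connection between MTs and homogeneous spaces comes from the work of Drinfeld and
Sokolov~\cite{ds} and Igonin~\cite{ig05} on partial differential equations.
The constructions of~\cite{bi} have been extended, by means of gauge transformations,
to more general and to non-autonomous Lax representations~\cite{ig24,ci,ig26}.
Those papers construct MTs from a given Lax representation. Here no Lax representation
is assumed.
\end{remark}

\subsection{Abbreviations, conventions, and notation}

The function $F$ is meromorphic on $\Omega^{\ell+1}$ for a domain $\Omega\subset\CC$.
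By $\FF$ we denote the field of meromorphic functions of finitely many
$u_j\in\Omega$. The variables $t$ and $v_n$ run through discs, one for each variable,
and $\KK$ is the field of meromorphic functions of finitely many of them. For
autonomous MTs we omit $t$ and take $\KK$ to be invariant under $\cS$, as usual.
The inequality $g\ne0$ means that $g$ is not identically zero.

A \emph{point transformation} is a change $u\mapsto\varphi(u)$ of the local coordinate.
When making one, we cut $\Omega$ to a simply connected domain free of singularities
and shrink the discs if necessary.

A superscript on $F$, $f$, $P$ indicates the lattice site, and subscripts on these
letters indicate partial derivatives:
$$
F^n=\cS^n(F),\quad \pd_j=\frac{\pd}{\pd u_j},\quad F^n_j=\pd_jF^n,\quad
F^n_{kj}=\pd_k\pd_jF^n,\quad f^n_\be=\frac{\pd f^n}{\pd v_\be}.
$$
Thus $F^n_j=0$ unless $j-b\le n\le j+a$.

The reflection $n\mapsto-n$ interchanges $a$ and $b$. It preserves the orders of MTs
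and the families~\eqref{lin},~\eqref{bur}. So \emph{we assume from now on that
$b\ge a$}. Then $m=b\ge1$ and $F^0_b\ne0$.

\subsection{The main ideas}

Suppose that one value $u_j$ is varied and all other $u_n$ are fixed. The sequence
$(v_n)$ can follow this variation in two natural ways: it can stay fixed far to the
left, or far to the right. The difference of these two variations is a vector field
$Y_j$ tangent to the $r$-dimensional fibres of the MT. Vector fields of this kind are
familiar in discrete-time control theory~\cite{js}.

The bracket $[Y_k,Y_j]$ is expressed through second derivatives of $f$ with respect to
variables that are far apart. If they are more than $\ell$ sites apart, the equation for
$v$ drops out of the twice differentiated determining equation. Therefore the brackets
of nearby fields $Y_j$ are determined by $F$.

For $r>\ell+m$ so many brackets are known that the Jacobi identity fixes their form.
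Either nearby fields $Y_j$ commute, or they act diagonally on fields $Z_n$ which commute
with their neighbours. These two cases lead to~\eqref{lin} and~\eqref{bur}.

\section{General theory}

\subsection{Differential-difference equations and MTs}

\begin{definition}
An \emph{MT of order $r\ge1$} to equation~\eqref{eq} consists of an equation
$\pd_tv_n=P^n$ and a substitution
\begin{equation}
\label{mt}
u_n=f^n(t,v_n,\dots,v_{n+r}),\qquad f^n_n\ne0,\quad f^n_{n+r}\ne0,\qquad n\in\zz,
\end{equation}
such that
\begin{equation}
\label{det}
D_t(f^n)=F(f^{n-a},\dots,f^{n+b}),\qquad
D_t=\frac{\pd}{\pd t}+\sum_iP^i\frac{\pd}{\pd v_i}.
\end{equation}
Here $P^n$ depends on $t,v_{n-L},\dots,v_{n+L}$, with $L$ independent of $n$.
The MT is \emph{autonomous} if $f^n=\cS^n(f^0)$, $P^n=\cS^n(P^0)$, and these functions
do not contain $t$.
\end{definition}

The functions $f^n$ are functionally independent, so~\eqref{mt} embeds $\FF$ in $\KK$.
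Then~\eqref{det} reads $D_t(u_n)=F^n$.

\begin{lemma}
\label{lemP}
The function $P^i$ depends only on $t,v_{i-a},\dots,v_{i+b}$.
\end{lemma}
\begin{proof}
Differentiating~\eqref{det} with respect to $v_\ga$, we get
$$
\sum_{i=n}^{n+r}f^n_iP^i_\ga=\frac{\pd F^n}{\pd v_\ga}-D_t(f^n_\ga).
$$
The right-hand side vanishes unless $n-a\le\ga\le n+r+b$. Let $i_0$ and $i_1$ be the
least and the greatest $i$ with $P^i_\ga\ne0$, if such $i$ exist. The left-hand side is
nonzero for $n=i_0-r$ and for $n=i_1$. Hence $i_1-a\le\ga\le i_0+b$.
\end{proof}

\subsection{Vector fields and Lie algebras associated with an MT}

By a \emph{vector field} we mean a derivation $\sum_nx_n\,\pd/\pd v_n$ of $\KK$, where
$x_n\in\KK$ and the sum may be infinite. By~\eqref{mt}, a vector field is uniquely
determined by its values on all $u_n$ and on $r$ consecutive $v_n$, and these values can
be prescribed arbitrarily. Hence there are unique fields $X_j^+$, $X_j^-$ with
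$$
X_j^\pm(u_n)=\delta_{jn},\qquad X_j^+(v_n)=0\ \ (n<j+r),\qquad X_j^-(v_n)=0\ \ (n>j).
$$
Both act on $\FF$ as $\pd_j$. Comparing values on all $u_n$, and on $v_n$ for $n\ll0$
or for $n\gg0$, we obtain
\begin{equation}
\label{XD}
[X_k^+,X_j^+]=[X_k^-,X_j^-]=0,\qquad [X_j^\pm,D_t]=\sum_nF^n_jX_n^\pm .
\end{equation}

A vector field is \emph{vertical} if it annihilates all $u_n$. The bracket of vertical
fields is $\FF$-bilinear. The fields
$$
Y_j=X_j^--X_j^+
$$
are vertical. One has $Y_j(v_j)=1/f^j_j$ and $Y_j(v_n)=0$ for $j<n<j+r$. So any $r$
consecutive $Y_j$ form a basis of the space of vertical fields over $\KK$.

For $g\in\KK$ and vector fields $X$, $X'$, put
$$
H_g(X,X')=\sum_{\be,\ga}\frac{\pd^2g}{\pd v_\be\pd v_\ga}X(v_\be)X'(v_\ga),
\qquad C^n_{kj}=H_{f^n}(X_k^+,X_j^-).
$$
In $H_g(X_k^+,X_j^-)$ only the terms with $\be\ge k+r$ and $\ga\le j$ contribute.
In particular,
\begin{equation}
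\label{supp}
C^n_{kj}=0\quad\text{unless}\quad k\le n\le j.
\end{equation}
We call $j-k$ the \emph{level} of $C^n_{kj}$.

\begin{lemma}
\label{lembr}
For all $k,j$ one has $[X_j^-,X_k^+]=\sum_nC^n_{kj}Y_n$. For $k<j$,
\begin{equation}
\label{YY}
[Y_k,Y_j]=\sum_{n=k}^jC^n_{kj}Y_n.
\end{equation}
\end{lemma}
\begin{proof}
Let $\nabla_XX'$ be the field with components $X(X'(v_\be))$, so that
$[X,X']=\nabla_XX'-\nabla_{X'}X$. Applying $X_j^-$ to $X_k^+(f^n)=\delta_{kn}$ gives
$(\nabla_{X_j^-}X_k^+)(u_n)=-C^n_{kj}$. The field $\nabla_{X_j^-}X_k^+$ annihilates
$v_\be$ for $\be\ll0$, so it equals $-\sum_nC^n_{kj}X_n^+$. In the same way,
$\nabla_{X_k^+}X_j^-=-\sum_nC^n_{kj}X_n^-$. This proves the first formula.

For $k<j$, this formula and~\eqref{supp} give $[X_k^-,X_j^+]=0$. Then
$[Y_k,Y_j]=[X_j^-,X_k^+]$ by~\eqref{XD}.
\end{proof}

\begin{lemma}
If $j-k<r-\ell$, then for all $n$
\begin{equation}
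\label{key}
F^n_{kj}=D_t(C^n_{kj})+\sum_i\big(F^i_kC^n_{ij}+F^i_jC^n_{ki}-F^n_iC^i_{kj}\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $[X,D_t](v_i)=\sum_\be P^i_\be X(v_\be)-D_t(X(v_i))$. Hence the Leibniz rule
gives, for any $g\in\KK$,
\begin{multline*}
H_{D_tg}(X,X')=D_t\big(H_g(X,X')\big)+H_g([X,D_t],X')\\
+H_g(X,[X',D_t])+\sum_i\frac{\pd g}{\pd v_i}H_{P^i}(X,X').
\end{multline*}
Take $g=f^n$, $X=X_k^+$, $X'=X_j^-$. The last sum contains only derivatives
$P^i_{\be\ga}$ with $\be-\ga\ge k+r-j>\ell$, which vanish by Lemma~\ref{lemP}.
By~\eqref{det} and the chain rule, the left-hand side is
$F^n_{kj}+\sum_iF^n_iC^i_{kj}$. It remains to use~\eqref{XD}.
\end{proof}

\begin{theorem}
\label{thlie}
Consider an MT of order $r>a$ to equation~\eqref{eq}, where $b\ge a$, and set
$N=r-a-1$.
\begin{enumerate}
\item[(i)] The functions $C^n_{kj}$ of level at most $N$ belong to $\FF$, are determined
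by $F$ alone, and satisfy $C^{n+1}_{k+1,j+1}=\cS(C^n_{kj})$. In particular, for
$k\le r-a$, any $k$ consecutive fields $Y_j$ span a $k$-dimensional Lie algebra on a
generic fibre of the MT.
\item[(ii)] There is a coordinate $u$, unique up to affine transformations, in which
$F^0_b$ does not depend on $u_0$. We call it \emph{normal}. In a normal coordinate,
$C^n_{nn}=0$, the functions
$$
\al_j=C^0_{0j},\qquad 1\le j\le N,
$$
are constants, and $\al_j=\al_{j-b}$ for $b<j\le N$.
\item[(iii)] If $r>\ell$, then in a normal coordinate
$$
\frac{\pd F}{\pd u_b}=\const\cdot\exp(\al_1u_1+\dots+\al_bu_b).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We use induction on the level $h\le N$. Functions of negative level vanish.
Equation~\eqref{key} holds for $j-k=h-b$, because $N-b=r-\ell-1$. Its terms of level $h$
are
$$
F^{k-b}_kC^n_{k-b,j}+F^{j+b}_jC^n_{k,j+b},
$$
the second being present only if $a=b$. All its other terms involving $C$ have lower
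level. Since $F^{k-b}_k\ne0$, we can solve for $C^n_{k-b,j}$. For fixed $n$, the function
$C^n_{k,k+h}$ vanishes when $k>n$. So descending induction on $k$ determines all functions
of level $h$ as elements of $\FF$. This recursion commutes with $\cS$. The last assertion
follows from~\eqref{YY}, as elements of $\FF$ are constant on fibres.

(ii), (iii) For $n=0$, $k=b$, equation~\eqref{key} reduces by~\eqref{supp} to
\begin{equation}
\label{lnF}
\pd_j\ln F^0_b=C^0_{0j}-C^b_{bj},\qquad j\le N.
\end{equation}
In particular, $\pd_0\ln F^0_b=C^0_{00}=f^0_{0r}/(f^0_0f^0_r)$. The last expression
involves only $t,v_0,\dots,v_r$. It is therefore annihilated by $X_i^+$ for $i>0$ and by
$X_i^-$ for $i<0$, and so it is a function of $u_0$ alone.

A point transformation $\varphi$ multiplies $F^0_b$ by $\varphi'(u_0)/\varphi'(u_b)$. Hence
$\varphi(u)$ is a normal coordinate exactly when $\varphi''=-C^0_{00}\varphi'$.
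This proves existence and uniqueness. From now on let $u$ be normal, so that $C^n_{nn}=0$.
By Lemma~\ref{lembr}, $X_i^+$ and $X_j^-$ then commute for $i\ge j$.

Put $g=\ln f^0_r$. By definition, $C^0_{0j}=X_j^-(g)$ for all $j$. Let $1\le j\le N$.
For $i\ge j$ we have $X_i^+(g)=0$, so $\pd_i\al_j=X_j^-X_i^+(g)=0$.
For $i<j$ we have $\pd_i\al_j=X_i^-X_j^-(g)=\pd_jC^0_{0i}$. This vanishes by the previous
case if $i\ge1$, and because $C^0_{0i}=0$ if $i\le0$. Thus $\al_j$ is constant.

The periodicity is~\eqref{lnF} for $j>b$. If $r>\ell$, then $N\ge b$, and~\eqref{lnF}
for $j\le b$ gives (iii).
\end{proof}

In a normal coordinate, Lemma~\ref{lembr} also yields
\begin{equation}
\label{XY}
[X_j^+,Y_n]=0\quad(n\le j),\qquad [X_j^-,Y_n]=0\quad(n\ge j).
\end{equation}

\begin{remark}
\label{remH}
Let us compare Theorem~\ref{thlie} with~\cite{bi}. Let the MT be autonomous, and let $u$
be normal. Take $w=(v_0,\dots,v_{r-1})$ and all $u_j$ as coordinates. Then $\pd/\pd u_j$ is
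$X_j^+$ for $j\ge0$ and $X_j^-$ for $j<0$. Let $k\le r-a$. By~\eqref{YY} and~\eqref{XY},
the $u_j$-derivatives of $Y_{-k},\dots,Y_{-1}$ are $\FF$-linear combinations of the same
fields. So their span over $\CC$ is a $k$-dimensional Lie algebra $\hh_k$ of vector fields
in $w$, independent of all $u_j$.

Solving $u=f(v_{-1},\dots,v_{r-1})$ for $v_{r-1}$ defines local diffeomorphisms
$M_u\colon(v_{-1},\dots,v_{r-2})\mapsto w$. The field $(\pd_uM_u)\circ M_u^{-1}$ is the
$w$-component of $X^+_{-1}$, which is $-Y_{-1}$. Also, $M_u$ carries $\hh_k$ to the span
of $Y_{-k-1},\dots,Y_{-2}$. Hence the maps $M_{\tilde u}\circ M_u^{-1}$ form a local group
with Lie algebra $\hh_1$, and
$$
\hh_{k+1}=\hh_k+(M_u)_*\hh_k,\qquad k<r-a.
$$
This is the recursion which defines the groups $\HH_k$ in~\cite{bi}, where $M_u$ is the
action of the Darboux matrix on a homogeneous space.
\end{remark}

\begin{example}
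The hypothesis $r>\ell$ in (iii) cannot be weakened. Let
$Q=\sum_{j=-a}^bQ_j\cS^j$ have constant coefficients with $Q_{-a}Q_b\ne0$, and let
$g(u)$ be any function for which $g''/g'$ is not constant. Then $u=\cS^aQv$ is an MT of
order $\ell$ from $v_t=g(Qv)$ to $u_t=Q(g(u))$. Here $u$ is normal and
$F^0_b=Q_bg'(u_b)$. By (iii), no MT to this equation has higher order.
\end{example}

\subsection{The bound on the order}
\label{secmain}

\begin{theorem}
\label{thmain}
The following properties of equation~\eqref{eq} are equivalent.
\begin{enumerate}
\item[(a)] It admits an MT of order $r>a+b+\max(a,b)$.
\item[(b)] It is point equivalent to~\eqref{lin} or~\eqref{bur}.
\item[(c)] It admits MTs of all sufficiently large orders.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (c) implies (a). To see that (b) implies (c), let $R(z)$ be any polynomial with
$R(0)\ne0$ and $R(1)=1$. Then $u=R(\cS)v$ maps equation~\eqref{lin} to itself.
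For equation~\eqref{bur}, take
\begin{equation}
\label{hopf}
u=ct+d(\cS)\ln\big(R(\cS)v\big),\qquad v_t=\sum_jc_j\exp\big(A_j(1)ct\big)v_j.
\end{equation}
The function $y=R(\cS)v$ obeys the same linear equation as $v$, and
$A_j(\cS)u=A_j(1)ct+\ln(y_j/y)$. Thus $(\ln y)_t=\sum_jc_j\exp(A_j(\cS)u)$, which
gives~\eqref{bur}. The order of~\eqref{hopf} is $\deg d+\deg R$.

Now assume (a), and let $u$ be a normal coordinate. Then $N\ge2b$. We extend
$\al_1,\dots,\al_N$ to a $b$-periodic sequence $(\al_j)_{j\in\zz}$. Thus $\al_0$ means
$\al_b$, not $C^0_{00}$.

If all $C^n_{kj}$ of level at most $b$ vanish, then~\eqref{key} gives $F^n_{kj}=0$ for
$j\le k$, and the equation is linear. Otherwise, let $s$ be the least level of a nonzero
$C^n_{kj}$, so that $1\le s\le b$. Put
$$
Z_n=[Y_n,Y_{n+s}]=\sum_{i=0}^s\cS^n(q_i)Y_{n+i},\qquad q_i=C^i_{0s},\qquad
q(z)=\sum_{i=0}^sq_iz^i .
$$
We first determine the brackets of the fields $Y_j$, $Z_n$, and then recover $F$.

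The next lemma will be used twice. The families of fields appearing in it are Lie algebra
analogues of the $\zz$-systems of groups studied in~\cite{ghm}.

\begin{lemma}
\label{lemT}
Let $T_n$, $n\in\zz$, be vertical fields, any $h+1$ consecutive of which are linearly
independent over $\FF$. Suppose that
$$
[T_k,T_{k+j}]=\sum_{n=0}^j\cS^k(\tau^n_j)T_{k+n},\qquad \tau^n_j\in\FF,\qquad 1\le j\le h,
$$
and let $p\le h$ be the least $j$ for which this bracket is nonzero. Let $i$ and $p-i'$ be
the least and the greatest $n$ with $\tau^n_p\ne0$. Then neither $i$ nor $i'$ lies in
the interval $[1,h-p]$.
\end{lemma}
\begin{proof}
Reversing the numbering of the $T_n$ interchanges $i$ and $i'$, so it is enough to consider
$i$. Suppose that $1\le i\le h-p$. We use the Jacobi identity
$$
[[T_0,T_p],T_{p+i}]=[[T_0,T_{p+i}],T_p]+[T_0,[T_p,T_{p+i}]].
$$
If $i<p$, it becomes $\tau^i_p[T_i,T_{p+i}]=\tau^0_{p+i}[T_0,T_p]$. The left-hand side is
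nonzero and does not contain $T_i$. The right-hand side either vanishes or contains $T_i$.
This is a contradiction.

If $i=p$, write $\tau=\tau^p_p$ and compare the coefficients of $T_{2p}$. We get
$\tau\,\cS^p(\tau)=-\tau^{2p}_{2p}\cS^p(\tau)+\cS^p(\tau)\tau^{2p}_{2p}=0$, which is again
a contradiction.
\end{proof}

\begin{lemma}
\label{lemq}
\begin{enumerate}
\item[(i)] The $q_i$ are constants, $q_0q_s\ne0$, and $\sum_iq_i\al_{k+i}=0$ for all $k$.
Moreover,
\begin{equation}
\label{alq}
\al_0=-q_s,\qquad \al_j=0\quad(0<j<s),\qquad \al_s=q_0.
\end{equation}
\item[(ii)] A Laurent polynomial $\sum_ig_iz^i$ over $\FF$ is divisible by $q$ if and only if
$\sum_ig_i\al_{k+i}=0$ for $k=1,\dots,s$. In particular, $q$ divides $z^b-1$.
\item[(iii)] If $0<j-k\le N-s$, then $[Y_k,Y_j]$ is an $\FF$-linear combination of the
$Z_n$ with $k\le n\le j-s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $2s\le N$, Lemma~\ref{lemT} with $T_n=Y_n$ and $h=N$ gives $q_0\ne0$.
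By definition, $\al_s=q_0$ and $\al_j=0$ for $0<j<s$.

For $1\le k<j\le N$, the coefficient of $Y_0$ in the Jacobi identity for $Y_0,Y_k,Y_j$
gives $\sum_n\al_nC^n_{kj}=\al_k\al_j-\al_j\al_k=0$. Applying $\cS^{-k}$, we obtain
\begin{equation}
\label{char}
\sum_{i=0}^h\al_{k+i}C^i_{0h}=0,\qquad 1\le k\le N-h.
\end{equation}
Take $h=s$. As $N-s\ge b$, periodicity gives $\sum_iq_i\al_{k+i}=0$ for all $k$.
The equations with $k=1,\dots,s$ express $q_{s-1},\dots,q_0$ in turn as constant multiples
of $q_s$. Since $q_0$ is a nonzero constant, so is $q_s$, and all $q_i$ are constant.
The equation with $k=0$ gives $\al_0=-q_s$. This proves (i).

For (ii), divide by $q$ with remainder of degree less than $s$. By (i), only the remainder
contributes to the $s$ sums. By~\eqref{alq}, their vanishing is a non-degenerate triangular
system for its coefficients.

Finally, if $h\le N-s$, then~\eqref{char} and (ii) show that $q$ divides
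$\sum_iC^i_{0h}z^i$. This is (iii).
\end{proof}

\begin{lemma}
\label{lemZ}
\begin{enumerate}
\item[(i)] If $p\ge1$ and $[Z_n,Z_{n'}]=0$ whenever $|n-n'|<p$, then
\begin{equation}
\label{ZY}
[Z_n,Y_j]=\al_{j-n}Z_n
\end{equation}
for $-p<j-n<p+s$.
\item[(ii)] One has $[Z_n,Z_{n'}]=0$ for $|n-n'|\le b$. Hence~\eqref{ZY} holds for
$-b\le j-n\le b+s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $E_j=[Z_n,Y_{n+j}]-\al_jZ_n$. By~\eqref{alq} and the choice of $s$, we have
$E_0=\dots=E_s=0$. Also $\sum_iq_iE_{j+i}=[Z_n,Z_{n+j}]=0$ for $|j|<p$. Since $q_0q_s\ne0$,
this recurrence gives the claim.

(ii) The brackets in question have level at most $b+s\le N$, so by Theorem~\ref{thlie}(i)
it suffices to treat $n=0$, $n'>0$. Suppose that $p\le b$ is the least positive integer
with $T=[Z_0,Z_p]\ne0$.

The field $T$ lies in the $\FF$-span of $Y_0,\dots,Y_{p+s}$. This space has the basis
$Y_1,\dots,Y_s,Z_0,\dots,Z_p$. By (i), for $j=1,\dots,s$ the operator $V\mapsto[V,Y_j]$ is
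diagonal in this basis. It annihilates $Y_1,\dots,Y_s$ and multiplies $Z_n$ by $\al_{j-n}$.
By the Jacobi identity, it multiplies $T$ by $\al_j+\al_{j-p}$.

Recall that the $s$ roots of $q$ are distinct $b$th roots of unity. Suppose that $T$ has a
nonzero component along $Y_1,\dots,Y_s$. Then $\al_j+\al_{j-p}=0$ for $j=1,\dots,s$.
By Lemma~\ref{lemq}(ii), $\zeta^p=-1$ for each root $\zeta$ of $q$. At most half of the $b$th
roots of unity have this property, so $2s\le b$ and $p+s\le N-s$. But then
Lemma~\ref{lemq}(iii) puts $T$ in the span of $Z_0,\dots,Z_p$, a contradiction.

Thus $T=\sum_{n=0}^p\tau_nZ_n$. If $\tau_n\ne0$, then $\al_j+\al_{j-p}=\al_{j-n}$ for
$j=1,\dots,s$. Hence
$$
1+\zeta^{-p}=\zeta^{-n}\qquad\text{for each root $\zeta$ of $q$}.
$$
This forces $0<n<p$. Since $|\zeta|=1$, it also shows that $\zeta^p$ is a primitive cube
root of unity and $\zeta^n$ is a primitive sixth root of unity.

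Consequently, the map $\zeta\mapsto\zeta^n$ on the group of $b$th roots of unity has fibres
of size at most $b/6$, and so $s\le b/3$. Moreover, $\zeta^{b-p}$ is a primitive cube root of
unity, so $p<b$ and $s\le2(b-p)$. These two inequalities give
$$
\tfrac32\,p\le\tfrac32\,b-\tfrac34\,s\le2b-2s\le N-2s.
$$
By Lemma~\ref{lemq}(iii), Lemma~\ref{lemT} applies to $T_n=Z_n$ with $h=N-2s$.
We have $i,i'\ge1$ and $i+i'\le p$. So one of $i$, $i'$ lies in $[1,p/2]\subset[1,h-p]$,
contrary to Lemma~\ref{lemT}.
\end{proof}

We continue the proof of the theorem. Define
$$
d(z)=-\frac{q(1/z)}{q_0q_s},\qquad
\theta^j_n=\begin{cases}\al_{j-n},&j\le n,\\0,&j>n.\end{cases}
$$
By~\eqref{alq}, $\theta^j_n=\al_{j-n}$ for all $j<n+s$. So Lemma~\ref{lemq}(i) gives
\begin{equation}
\label{green}
\sum_iq_i\theta^{j+i}_n=-q_0q_s\,\delta_{jn}.
\end{equation}
The integers $n$ such that $q$ divides $z^n-1$ form a subgroup $k\zz$ containing $b$.
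They are periods of the sequence $(\al_j)$. For such $n$, equation~\eqref{green} yields
\begin{equation}
\label{An}
\sum_j(\theta^j_n-\theta^j_0)z^j=\frac{z^n-1}{d(z)}=A_n(z),
\end{equation}
the sum being finite.

By~\eqref{XY}, $[X_j^-,Z_n]=0$ for $j\le n$. Also $[X_j^+,Z_n]=0$ for $j>n$. Indeed,
$[X_j^+,Y_{n+i}]$ vanishes if $n+i\le j$, and otherwise it equals $-[Y_j,Y_{n+i}]$, which has
level less than $s$. Since $X_j^--X_j^+=Y_j$, Lemma~\ref{lemZ} now gives
\begin{equation}
\label{XZ}
\begin{aligned}
{}[X_j^+,Z_n]&=\theta^j_nZ_n&&\text{for }j-n\ge-b,\\
[X_j^-,Z_n]&=(\theta^j_n-\al_{j-n})Z_n&&\text{for }j-n\le b+s.
\end{aligned}
\end{equation}

Write $\Delta(V)=[V,D_t]$. This is a derivation of the bracket, and
$\Delta(Y_j)=\sum_nF^n_jY_n$ by~\eqref{XD}. So $\Delta(Z_0)$ lies in the $\FF$-span of
$Y_{-b},\dots,Y_{a+s}$. These $\ell+s+1\le r$ fields are independent, and their span has the
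basis $Y_1,\dots,Y_s,Z_{-b},\dots,Z_a$. Thus
$$
\Delta(Z_0)=W+\sum_{i=-b}^a\mu_iZ_i,\qquad \mu_i\in\FF,
$$
with $W$ in the span of $Y_1,\dots,Y_s$. Apply $\Delta$ to $[Z_0,Y_j]=\al_jZ_0$ for
$j=1,\dots,s$. All brackets $[Z_n,Y_i]$ that appear are covered by Lemma~\ref{lemZ}(ii), and
we get
$$
\sum_i\mu_i(\al_{j-i}-\al_j)Z_i+\Big(\sum_nF^n_j\al_n\Big)Z_0=\al_jW.
$$
Hence $W=0$. By Lemma~\ref{lemq}(ii), $\mu_i=0$ for $i\notin k\zz$. Applying $\cS^{-j}$ to
the coefficient of $Z_0$ gives $\sum_iF^i_0\al_{j+i}=0$ for $j=1,\dots,s$. To summarize,
\begin{equation}
\label{DZ}
\Delta(Z_0)=\sum_{i\in k\zz}\mu_iZ_i,\qquad\quad q\ \text{ divides }\ \sum_iF^i_0z^i.
\end{equation}

Next we compute $\mu_i$ for $i\ne0$. Let $X=X_j^+$ if $j\ge1$, and $X=X_j^-$ if $j\le0$.
Then $[X,Z_0]=0$. So $[X,\Delta(Z_0)]=[Z_0,[X,D_t]]$, which is a multiple of $Z_0$
by~\eqref{XD} and~\eqref{XZ}. Taking the bracket of $X$ with the first relation
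in~\eqref{DZ} and comparing the coefficients of $Z_i$, we find in both cases
$$
\pd_j\mu_i=-(\theta^j_i-\theta^j_0)\mu_i,\qquad i\in k\zz,\quad i\ne0.
$$
By~\eqref{An}, there are constants $c_n$ such that
\begin{equation}
\label{mu}
\mu_i=c_{-i}\exp\big(-A_i(\cS)u\big),\qquad
\cS^n(\mu_{-n})=c_n\exp\big(A_n(\cS)u\big),\qquad i,n\ne0.
\end{equation}

It remains to recover $F$. For $g\in\FF$, let $g_*=\sum_j(\pd_jg)\cS^j$. We work in the ring
of difference operators over $\FF$, which has no zero divisors. The second statement
in~\eqref{DZ} says that $F_*=d(\cS)\circ B$ for some difference operator $B$. The first,
written in the basis $Y_n$, says that
$$
F_*\circ d(\cS)=d(\cS)\circ\sum_n\cS^n(\mu_{-n})\cS^n.
$$
Hence $B\circ d(\cS)=\sum_n\cS^n(\mu_{-n})\cS^n$. Put
$$
G=\sum_{n\in k\zz,\ n\ne0}c_n\exp\big(A_n(\cS)u\big).
$$
By~\eqref{mu}, $G_*\circ d(\cS)=\sum_{n\ne0}\cS^n(\mu_{-n})(\cS^n-1)$. So
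$(B-G_*)\circ d(\cS)$ is the operator of multiplication by $\mu_0+G$. As $d$ is not a
monomial, this is possible only if $B=G_*$. Therefore
\begin{equation}
\label{FG}
F=d(\cS)G+c,\qquad c\in\CC.
\end{equation}
Since $z^sd(z)$ is a polynomial of degree $s$ dividing $z^k-1$, this is~\eqref{bur}.
\end{proof}

\subsection{The autonomous case}

For $c\ne0$ the MTs~\eqref{hopf} depend on $t$. The next theorem shows that this dependence
can be avoided only when $c$ can be removed.

\begin{theorem}
\label{thaut}
Theorem~\ref{thmain} remains true if one requires the MTs in \textup{(a)} and \textup{(c)}
to be autonomous, and requires $c=0$ in~\eqref{bur}.
\end{theorem}
\begin{proof}
For~\eqref{lin}, and for~\eqref{bur} with $c=0$, the MTs constructed above are autonomous.
Conversely, consider an autonomous MT of order $r>\ell+b$. We keep the notation of
Section~\ref{secmain} and may assume~\eqref{FG}. If $d(1)\ne0$, then $c$ can be absorbed
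into the term $c_0$ of~\eqref{bur}. So let $d(1)=0$. Then $A_b(1)\ne0$, and we must show
that $c=0$.

The fields $\FF$, $\KK$ need not be changed when we pass to the normal coordinate
$\varphi(u)$. Indeed, in the original coordinate $C^0_{0s}=\al_s\varphi'(u_s)$, so
$\varphi'\in\FF$. The exponentials used below belong to $\FF$ by~\eqref{mu}, where
$c_b\ne0$ because $F^0_b\ne0$.

If all $Z_n$ commute, put $I=\{0\}$ and $T=Z_0$. Otherwise, let $p$ be the least positive
integer with $[Z_0,Z_p]\ne0$, and put $I=\{0,p\}$ and $T=[Z_0,Z_p]$. By Lemma~\ref{lemZ},
$p>b$. Define
$$
\omega_j=\sum_{n\in I}\theta^j_n,\qquad \Gamma=\sum_{n\in I}\cS^n(G),\qquad
\Lambda=\sum_{n\in I}\cS^nA_b(\cS)u.
$$
Formulas~\eqref{green},~\eqref{An},~\eqref{FG} give
\begin{equation}
\label{three}
\begin{gathered}
\sum_nF^n_j\omega_n=\pd_j\Gamma,\qquad \pd_j\Lambda=\omega_{j-b}-\omega_j,\\
D_t(\Lambda)=\cS^b(\Gamma)-\Gamma+|I|A_b(1)c.
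\end{gathered}
\end{equation}

Let $\mathcal V$ be the complex vector space of vertical fields $V$ such that
$[X_j^+,V]=\omega_jV$ for all $j$. Take a shortest $\KK$-linear relation among elements of
$\mathcal V$, with one coefficient equal to $1$. Taking brackets with $X_j^+$ shows that its
coefficients are annihilated by all $X_j^+$. They are therefore constant, because
$\pd/\pd v_n=\sum_jf^j_nX_j^+$. Thus $\dim\mathcal V\le r$.

Consider the operators
$$
\Delta'(V)=\Delta(V)+\Gamma V,\qquad \sigma(V)=\exp(-\Lambda)\,\cS^b\circ V\circ\cS^{-b}.
$$
By~\eqref{XD} and the first identity in~\eqref{three}, $\Delta'$ preserves $\mathcal V$.
The second identity gives
\begin{equation}
\label{sig}
[X^+_{j+b},\sigma(V)]-\omega_{j+b}\,\sigma(V)=\sigma\big([X_j^+,V]-\omega_jV\big),
\end{equation}
so $\sigma$ is an automorphism of $\mathcal V$. The third gives
$$
\sigma^{-1}\Delta'\sigma=\Delta'+|I|A_b(1)c.
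$$
Taking traces on $\mathcal V$, we get $c=0$, provided that $\mathcal V\ne0$.

We finish by showing that $T\in\mathcal V$. If all $Z_n$ commute, then~\eqref{ZY}, and with
it~\eqref{XZ}, holds for all $j$ and $n$. This settles the first case.

In the second case, Lemma~\ref{lemZ}(i) extends the first relation in~\eqref{XZ} to
$j-n>-p$. Hence $[X_j^+,T]=\omega_jT$ for $j\ge1$. Apply $\Delta$ to $[Z_b,Z_p]=0$.
By~\eqref{DZ} and the choice of $p$, only two terms survive:
$$
\cS^b(\mu_{-b})[Z_0,Z_p]+\cS^p(\mu_b)[Z_b,Z_{p+b}]=0,
$$
where $\mu_b=0$ if $a<b$. By~\eqref{mu}, this means that $c_bT+c_{-b}\,\sigma(T)=0$.
So $\sigma(T)$ is a nonzero constant multiple of $T$. Then~\eqref{sig} extends the relation
$[X_j^+,T]=\omega_jT$ from $j\ge1$ to all $j$.
\end{proof}

\section{MTs for the Volterra and Narita-Itoh-Bogoyavlensky lattices}
\label{secvol}

Consider the equations
\begin{equation}
\label{lv}
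u_t=u\sum_{j=-m}^m\kappa_ju_j,\qquad \kappa_j\in\CC,\quad \kappa_m\kappa_{-m}\ne0.
\end{equation}
They include the Volterra and Narita-Itoh-Bogoyavlensky lattices. In the coordinate
$x=\ln u$ they read $x_t=\sum_j\kappa_j\exp x_j$, so $x$ is normal.

Let us check that~\eqref{lv} is not point equivalent to~\eqref{lin} or~\eqref{bur}. Both
families are written in a normal coordinate. So an equivalence would have to make $x$ an
affine function of that coordinate, with some slope $\nu\ne0$. This excludes~\eqref{lin}.
For an equation~\eqref{bur} with $a=b=m$ and $\deg d=s$, we have
$$
\ln F^0_m=\cS^sA_m(\cS)u+\const,\qquad \ln F^0_{-m}=-\cS^{-m}A_m(\cS)u+\const.
$$
An equivalence would thus require both $z^sA_m=\nu z^m$ and $A_m=-\nu$, which is impossible.
By Theorem~\ref{thmain}, every MT to~\eqref{lv} has order at most $3m$.

\begin{example}
The order $3m$ occurs. Let
$$
v_t=y,\qquad y=\frac{1}{v_m-v_{-m}}.
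$$
Then $(\ln y)_t=-y(y_m-y_{-m})$. It follows that
\begin{equation}
\label{sharp}
u=-y_my_{2m}=-\frac{1}{(v_{2m}-v_0)(v_{3m}-v_m)}
\end{equation}
satisfies $(\ln u)_t=yy_m-y_{2m}y_{3m}=u_m-u_{-m}$. So~\eqref{sharp} is an autonomous MT of
order $3m$ to the equation $u_t=u(u_m-u_{-m})$, which is of the form~\eqref{lv}.

For $m=1$ this is a known MT to the Volterra lattice, see~\cite{yam,sv}, and the general case
is obtained from it by stretching the lattice. It shows that~\eqref{bound} is sharp for
$a=b=m$ and every $m\ge1$.
\end{example}

For an individual equation the maximal order may be less than $3m$. For autonomous MTs to the
five-point Narita-Itoh-Bogoyavlensky lattice it is $5$, by~\cite{gy}.

\section{MTs for Adler-Postnikov lattices}

For $m\ge2$, Adler and Postnikov~\cite{ap} found Lax representations for the discrete
Sawada-Kotera equations
\begin{equation}
\label{sk}
u_t=u^2(u_m\cdots u_1-u_{-1}\cdots u_{-m})-u(u_{m-1}\cdots u_1-u_{-1}\cdots u_{1-m}).
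\end{equation}
Here Theorem~\ref{thlie} gives more than the universal bound. We have
$F^0_m=u^2u_1\cdots u_{m-1}$, so $x=1/u$ is a normal coordinate. In this coordinate, the
derivative of the right-hand side with respect to $x_m$ equals
$$
\frac{1}{x_1\cdots x_{m-1}\,x_m^2}.
$$
This is not of the form required by Theorem~\ref{thlie}(iii). Hence every MT to~\eqref{sk},
autonomous or not, has order at most $2m$.

\section{Conclusion}

We have shown that, for scalar lattice equations, the group actions used in~\cite{bi} are a
necessary feature of MTs of high order: the Lie algebras $\hh_k$ with $k\le r-\min(a,b)$ always
exist and are determined by the equation. This leads to two bounds. The order is at most $a+b$
unless $F$ has the exponential form of Theorem~\ref{thlie}(iii). It is at most $a+b+\max(a,b)$
unless the equation is linear or of Burgers type. In particular, outside these two families a
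three-point equation has no MT of order greater than $3$, and a five-point equation has none
of order greater than $6$.

Three questions are not answered here. We have proved that~\eqref{bound} is sharp only for
$a=b$, and a smaller bound may hold for $a\ne b$. We have not shown that all the fields $Y_j$
together generate a finite-dimensional Lie algebra, which a full converse
of~\cite[Theorem~1]{bi} would require. Finally, our arguments concern scalar equations, whereas
the construction of~\cite{bi} covers multicomponent ones as well.

\begin{thebibliography}{99}

\bibitem{ap}
V.~E.~Adler and V.~V.~Postnikov.
Differential-difference equations associated with the fractional Lax operators.
\emph{J. Phys. A} \textbf{44} (2011), 415203. arXiv:1107.2305

\bibitem{bi}
G.~Berkeley and S.~Igonin.
Miura-type transformations for lattice equations and Lie group actions associated with
Darboux-Lax representations.
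\emph{J. Phys. A} \textbf{49} (2016), 275201. arXiv:1512.09123

\bibitem{ci}
E.~Chistov and S.~Igonin.
On matrix Lax representations and constructions of Miura-type transformations for
differential-difference equations. arXiv:2410.01474

\bibitem{ds}
V.~G.~Drinfeld and V.~V.~Sokolov.
Equations that are related to the Korteweg-de Vries equation.
\emph{Soviet Math. Dokl.} \textbf{32} (1985), 361--365.

\bibitem{gy}
R.~N.~Garifullin and R.~I.~Yamilov.
Integrable modifications of the Ito-Narita-Bogoyavlensky equation.
\emph{SIGMA} \textbf{15} (2019), 062. arXiv:1903.11893

\bibitem{gyl}
R.~N.~Garifullin, R.~I.~Yamilov, and D.~Levi.
Classification of five-point differential-difference equations.
\emph{J. Phys. A} \textbf{50} (2017), 125201. arXiv:1610.07342

\bibitem{ghm}
M.~Gr\"uninger, M.~Horn, and B.~M\"uhlherr.
Moufang twin trees of prime order.
\emph{Adv. Math.} \textbf{302} (2016), 1--24.

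\bibitem{ig05}
S.~Igonin. Miura type transformations and homogeneous spaces.
\emph{J. Phys. A} \textbf{38} (2005), 4433--4446.

\bibitem{ig24}
S.~Igonin.
Matrix Lax pairs under the gauge equivalence relation induced by the gauge group action and
Miura-type transformations for lattice equations. arXiv:2405.08579

\bibitem{ig26}
S.~Igonin.
On matrix Lax representations for (1+1)-dimensional evolutionary differential-difference
equations. arXiv:2604.26870

\bibitem{js}
B.~Jakubczyk and E.~D.~Sontag.
Controllability of nonlinear discrete-time systems: a Lie-algebraic approach.
\emph{SIAM J. Control Optim.} \textbf{28} (1990), 1--33.

\bibitem{lrb}
D.~Levi, O.~Ragnisco, and M.~Bruschi.
Continuous and discrete matrix Burgers' hierarchies.
\emph{Nuovo Cimento B} \textbf{74} (1983), 33--51.

\bibitem{sv}
A.~K.~Svinin.
On some integrable lattice related by the Miura-type transformation to the
Itoh-Narita-Bogoyavlenskii lattice.
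\emph{J. Phys. A} \textbf{44} (2011), 465210. arXiv:1106.1488

\bibitem{yam}
R.~Yamilov.
Symmetries as integrability criteria for differential difference equations.
\emph{J. Phys. A} \textbf{39} (2006), R541--R623.

\end{thebibliography}
\end{document}
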